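# A short proof of the Hubička–Nešetřil theorem on forbidden homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 𝓕 be a finite family of finite connected relational structures. The countable structures admitting no homomorphism from 𝓕 have a universal member that is a reduct of a finitely bounded homogeneous structure. We prove this with two short lemmas, keeping the original relations and arities. The idea is to use homomorphisms with holes, and to erase a piece instead of moving it between the two sides of an amalgam. The same lemmas give amalgamation for every countable family, and the theorem for regular families.

## 1. The theorem

We reprove the main theorem of Hubička's thesis [8], joint work with Nešetřil. It is announced there as Theorem 1.31 and proved as Theorems 8.3 and 8.9.

### Definitions

Fix a finite relational signature σ. Structures are finite or countable, possibly empty, and substructures are induced. Let 𝓕 be a countable family of finite connected σ-structures. To exclude a trivial case, assume each has at least one tuple. A structure is **𝓕-free** if no member of 𝓕 maps homomorphically to it.

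A member of a class is **universal** if every member embeds in it. It is **generic** if it is also homogeneous. We write Forbₑ(𝓖) for the class of structures in which no member of 𝓖 embeds. An amalgam is **strong** if it identifies no vertices outside the common part.

Two vertices of F ∈ 𝓕 are adjacent if they lie in a common tuple, and connectivity of subsets of F refers to this graph. For M ⊆ F, let ∂M be the set of vertices outside M with a neighbour in M. Put N[M] = M ∪ ∂M. Every tuple meeting M lies in N[M].

A **piece** of F is a nonempty connected set K for which a different connected set K′, a **mate**, satisfies ∂K′ = ∂K. We allow K′ = ∅, so F itself is a piece. All other pieces are **proper**. A proper piece and its mate are distinct components of F − ∂K. Thus K′ is always disjoint from N[K]. We order each boundary and treat it as a tuple.

A **lift** is a σ-structure, its **shadow**, with an additional relation R_K of arity |∂K| for each proper piece K of each F ∈ 𝓕. In the **canonical lift** L(A) of a σ-structure A,

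R_K = { f(∂K) : f is a homomorphism N[K] → A }.

Let 𝓛 be the class of substructures of canonical lifts of 𝓕-free structures. For infinite families, Hubička and Nešetřil [9] also use a variant 𝓛∼ in which equivalent pieces share a relation. They call 𝓕 *regular* if there are finitely many equivalence classes. Section 3 recalls these definitions.

**Theorem A.** *Suppose 𝓕 is finite and its members have at most m vertices. There is a class 𝓒 of lifts such that:*

1. *The shadows of members of 𝓒 are exactly the 𝓕-free structures.*
2. *𝓒 = Forbₑ(𝓖) for a finite family 𝓖 of connected lifts with at most m vertices.*
3. *The finite members of 𝓒 have strong amalgamation.*
4. *𝓒 has a generic member. Its shadow is an ω-categorical universal 𝓕-free structure.*

**Theorem B.** *Let 𝓕 be countable, and let 𝓚 be 𝓛 or 𝓛∼.*

1. *The finite members of 𝓚 have strong amalgamation.*
2. *𝓚 has a generic member if and only if it has countably many finite members up to isomorphism. The shadow of that member is a universal 𝓕-free structure.*
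3. *If 𝓚 has finitely many isomorphism types of each finite size, this shadow is ω-categorical. The hypothesis holds for 𝓛 when 𝓕 is finite, and for 𝓛∼ when 𝓕 is regular.*
4. *If 𝓕 is finite, then 𝓛 = Forbₑ(𝓖) for a finite family 𝓖 of finite connected lifts.*

These statements differ from those printed in [8] in two necessary ways. The thesis asserts a universal structure for *every* countable 𝓕, and it defines pieces using only inclusion-minimal cuts. Section 4 gives a counterexample on each point. The published versions [9, 10] assume regular or finite families, and their pieces are our proper pieces.

### Previous proofs

Cherlin, Shelah and Shi [2] proved the existence of the ω-categorical universal graph using algebraic closure. Existence also follows from Covington's homogenization theorem [3]; see [1] for a textbook account of the finite case. Pieces, canonical lifts and the explicit amalgamation are due to Hubička and Nešetřil [8, 9, 10], who develop the method further in [11].

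The simplest proof I know with these arities is the streamlined one in [10]. It restricts to "complete" lifts and places each inside a larger "witness". It then *flips* pieces of a homomorphism from one witness to the other. A flip that removes vertices from one side may create vertices on the other. The proof therefore needs flips in both directions and an analysis of the components that cannot be flipped away. In [8], finite boundedness takes a further section, using universal witnesses, coverings and rooted homomorphisms.

### What is new

The contribution is the proof, which makes two changes.

- **Pieces are erased.** An erased piece belongs to neither side, so there is one operation and one quantity that decreases. The same lemma serves finite, regular and arbitrary countable families.
- **The class is defined by local rules.** Finite boundedness in Theorem A follows directly from the definition. Its proof uses no witnesses, complete lifts or coverings.

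Section 2 is the entire proof of Theorem A. Section 3 deduces the statements about canonical lifts.

The local rules are Horn rules, in the spirit of the Datalog programs in [5, 6], and are related to the coverings of [8]. The choice of a minimal piece resembles the usual proof of Dirac's theorem on simplicial vertices [4].

We use only the theorems of Fraïssé and Ryll-Nardzewski, in the following form [7, Chapter 7].

**Fact.** *Let 𝓐 be a nonempty class of finite structures in a countable relational signature, closed under isomorphism and substructures. Suppose it has amalgamation, including over the empty structure, and countably many isomorphism types. Then there is a homogeneous U whose finite substructures are, up to isomorphism, the members of 𝓐. Every countable structure whose finite substructures lie in 𝓐 embeds in U. If 𝓐 has finitely many types of each size, then U and its reducts are ω-categorical.*

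## 2. Proof of Theorem A

### Sketches

By convention, R_F = ∅ in every lift, for each F ∈ 𝓕.

Let K be a piece and X a lift. A **sketch** of K in X consists of:

- a set H ⊆ K whose components, called **holes**, are pieces;
- a σ-homomorphism g : N[K] ∖ H → X with g(∂J) ∈ R_J for every hole J.

Its **value** is the tuple g(∂K). Call X **closed** if, for every piece K, the value of every sketch of K in X lies in R_K. For K = F, this says that F has no sketch in X.

Let 𝓒 be the class of closed lifts. Substructures of closed lifts are closed. A lift whose finite substructures are all closed is itself closed.

There are two operations on sketches.

**Filling.** Let X⁺ be obtained from X by replacing R_K, for each proper K, by the set of values of sketches of K in X. Taking H = K shows that no tuple is lost.

Given a sketch g in X⁺, insert into each hole J a sketch of J in X with value g(∂J). Distinct holes are nonadjacent, and every tuple meeting J lies in N[J]. So the result is a sketch in X with the same value as g. Hence:

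(∗) *If no F ∈ 𝓕 has a sketch in X, then X⁺ is closed.*

**Erasing.** Let g be a sketch of K, and let J ⊆ K be a piece with ∂J ⊆ dom g. Each hole is connected and misses ∂J, so it lies in J or misses N[J]. Thus g restricts to a sketch of J. If g(∂J) ∈ R_J, we may delete J from the domain of g and make it a single hole. The result is a sketch of K with the same value.

### The two lemmas

Neither lemma requires 𝓕 to be finite.

**Lemma 1.** *Let K be a piece of F with mate K′. Let a ∈ M ⊆ K and b ∈ (K ∪ K′) ∖ N[M]. Then some piece J ⊆ K with ∂J ⊆ ∂M contains exactly one of a and b.*

*Proof.* Take a minimal set S ⊆ ∂M separating a from b in F. By minimality, the components of F − S containing a and b both have boundary S. They are therefore pieces.

The connected set K′ misses S, so one of these two components, say J, misses K′. Then J is not adjacent to K′, so it also misses ∂K′ = ∂K. The vertex of {a, b} in J lies in K. Since J is connected, J ⊆ K. ∎

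For lifts X and Y, let X ∪ Y be obtained by taking the union of their vertex sets and of each relation.

**Lemma 2.** *Let X and Y be closed lifts inducing the same lift on X ∩ Y. If a tuple x of vertices of X is the value of a sketch of K in X ∪ Y, then x ∈ R_K in X. In particular, no F ∈ 𝓕 has a sketch in X ∪ Y.*

*Proof.* Choose a sketch g of K with value x and the smallest possible domain. Colour a vertex of the domain **red**, **white** or **blue** according as its image lies in X ∖ Y, X ∩ Y or Y ∖ X. If no vertex is blue, then g is a sketch in X and we are done. Suppose some vertex is blue.

Let M be the union of the blue vertices and the holes adjacent to them. Since x lies in X, we have M ⊆ K.

*Every v ∈ ∂M is white.* Distinct holes are nonadjacent, so v lies in no hole. It is therefore coloured, and it is not blue. It shares with some blue vertex either the boundary of a hole or a tuple meeting no hole. The image of that boundary or tuple is a tuple of X ∪ Y with an entry outside X. It is thus a tuple of Y, so v is white.

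Call a piece J ⊆ K **active** if ∂J is white and J contains a red or blue vertex. An active piece exists. If K = F, take K. Otherwise apply Lemma 1 to M, a blue vertex a and any b ∈ K′.

Let J be a minimal active piece. Suppose it contains a blue a and a red b. The set ∂(M ∩ J) ⊆ ∂M ∪ ∂J is white, so Lemma 1, applied to the piece J and the set M ∩ J, gives a smaller active piece. This is impossible.

Hence g restricts to a sketch of J in X or in Y. Both are closed, so g(∂J) ∈ R_J. Erasing J now makes the domain of g smaller, a contradiction. ∎

### Conclusion

(1) A homomorphism from F is a sketch without holes, so closed lifts have 𝓕-free shadows. Conversely, regard an 𝓕-free A as a lift with all R_K empty. Sketches in it have no holes. Hence A⁺ = L(A), and this lift is closed by (∗).

(2) If X is not closed, take an offending sketch g of a piece K. Its image induces a non-closed lift with at most m vertices. That lift is connected, because N[K] is connected and each hole J can be bypassed through the tuple g(∂J). So we may take 𝓖 to be the connected non-closed lifts with at most m vertices. The lifted signature is finite, so 𝓖 is finite up to isomorphism.

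(3) Let X and Y be finite closed lifts agreeing on X ∩ Y. By Lemma 2 and (∗), the lift (X ∪ Y)⁺ is closed. By Lemma 2 and symmetry, it has X and Y as substructures. It is the required strong amalgam.

(4) Apply the Fact to the finite members of 𝓒. The resulting U is closed and embeds every closed lift. By (1), its shadow is 𝓕-free and universal. It is ω-categorical because the lifted signature is finite. ∎

**Remark.** If the arities do not matter, as in Theorem 1.31 of [8], one can call every nonempty connected set a piece. Lemma 1 and active pieces are then unnecessary: in Lemma 2, simply erase a component of M.

## 3. Proof of Theorem B

### Equivalent pieces

A *rooted structure* is a finite σ-structure with a tuple of distinct roots. If the root tuples of P and Q induce the same structure, position by position, let P ⊕ Q be their disjoint union with corresponding roots identified.

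Following [9], write P ∼ P₁ if their roots induce the same structure and, whenever the sums are defined,

P ⊕ Q ∈ 𝓕 ⇔ P₁ ⊕ Q ∈ 𝓕.

Membership in 𝓕 is understood up to isomorphism. We view a proper piece K as N[K] rooted at ∂K. All orderings of the roots are allowed here; reordering them merely permutes the coordinates of R_K. The family 𝓕 is **regular** if its proper pieces fall into finitely many ∼-classes.

Define the lift L∼(A) by

R_K = { f(∂K₁) : K₁ ∼ K is a proper piece and f : N[K₁] → A is a homomorphism }.

Let 𝓛∼ be the class of substructures of the lifts L∼(A) with A 𝓕-free. The next lemma is needed only for this variant.

**Lemma 3.** *If A is 𝓕-free, then L∼(A) is closed.*

*Proof.* Let g be a sketch in L∼(A) of a piece K of F. For each hole J, choose J₁ ∼ J and a homomorphism N[J₁] → A sending ∂J₁ to g(∂J). Replace each J by a fresh copy of J₁ attached along ∂J. This turns F into a structure F₁ and K into a set K₁.

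Each J₁ is connected and has the same boundary as the hole it replaces. So K₁ is connected, ∂K₁ = ∂K, and the mate of K is a mate of K₁. The chosen homomorphisms and g combine into a homomorphism N[K₁] → A with value g(∂K).

By the definition of ∼, each single replacement preserves both membership and non-membership in 𝓕. Applied to F, this gives F₁ ∈ 𝓕. Since A is 𝓕-free, it follows that K ≠ F. Applied to each N[K] ⊕ Q, it gives K₁ ∼ K. Hence g(∂K) ∈ R_K. ∎

Write Λ for L or L∼, according to the choice of 𝓚. When Λ = L, read K₁ ∼ K below as K₁ = K. In both cases Λ(A) is closed for 𝓕-free A, and equivalent pieces have the same relation in it.

### Parts 1–3

(1) Let X ⊆ Λ(A) and Y ⊆ Λ(B) be finite members of 𝓚 agreeing on X ∩ Y, with A and B 𝓕-free. Rename vertices so that A ∩ B = X ∩ Y.

A homomorphism N[K] → A ∪ B is a sketch without holes in Λ(A) ∪ Λ(B). By Lemma 2, A ∪ B is therefore 𝓕-free, and Λ(A ∪ B) has Λ(A) and Λ(B) as substructures. Its restriction to X ∪ Y is a strong amalgam.

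(2) Countability is necessary, since a countable structure has only countably many finite subsets. If it holds, the Fact gives a homogeneous U embedding every member of 𝓚. The lift U is closed, so its shadow V is 𝓕-free. Every 𝓕-free A embeds in V, because Λ(A) embeds in U.

It remains to check that U ∈ 𝓚. We show that U = Λ(V). Every tuple of Λ(V) is a tuple of U, since U is closed and gives equivalent pieces the same relation.

Conversely, let x ∈ R_K in U. Identify the substructure on the entries of x with a substructure of some Λ(A), where A is 𝓕-free. There is a homomorphism N[K₁] → A with K₁ ∼ K and value x. The substructure of Λ(A) on its image embeds in U, and by homogeneity the embedding can be chosen to fix x. Hence x ∈ R_K in Λ(V).

(3) The first sentence is part of the Fact. In the two listed cases, a member of 𝓚 is determined by finitely many of its relations.

### Part 4

This part uses the universal witness of [8]. Given a lift X, form a σ-structure W(X) from its shadow as follows. For each proper K and each x ∈ R_K, add a fresh copy of the vertices of K. Then add all tuples of N[K], with x substituted for ∂K. Every tuple of X is a tuple of L(W(X)).

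If X is a substructure of L(A), there is a homomorphism W(X) → A fixing X. Consequently:

*X ∈ 𝓛 if and only if W(X) is 𝓕-free and L(W(X)) has no new tuple on X.*

Let t ≥ 1 bound the number of tuples in a member of 𝓕, and let r bound the arities of the lifted signature. A failure of this criterion is exhibited by at most t tuples of W(X). They form the image of some F, the image of some N[K], or one new σ-tuple.

Each of these tuples comes from a single tuple of X: itself, or the tuple at which its copy was attached. The entries of those tuples of X induce a lift Y with at most tr vertices. The same failure occurs in W(Y), so Y ∉ 𝓛.

Thus 𝓛 is defined by forbidding its finitely many minimal non-members. Since each N[K] is connected, L commutes with disjoint unions. So 𝓛 is closed under disjoint unions, and its minimal non-members are connected. ∎

## 4. Why the printed statement needs correcting

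### Some countable families have no universal structure

Take a binary symbol E and unary symbols P and Q. For n ≥ 1, let Fₙ consist of two directed paths of length n with a common initial vertex, otherwise disjoint. Put the end of one path in P and the end of the other in Q. Let 𝓕 = {Fₙ : n ≥ 1}.

For S ⊆ {1, 2, …}, let A_S be the directed ray 0 → 1 → 2 → ⋯ with P = S and Q = {1, 2, …} ∖ S. A homomorphism Fₙ → A_S would send both ends to the same vertex. Since P and Q are disjoint, A_S is 𝓕-free.

Suppose every A_S maps homomorphically to one countable structure V. Then for some S ≠ T, the two maps send 0 to the same vertex. Any n in the symmetric difference of S and T gives a homomorphism Fₙ → V.

So there is no universal 𝓕-free structure, and no choice of lifts can make the assertion of [8] true for all countable families.

### Inclusion-minimal cuts do not suffice

Let F be the directed 4-cycle with an arc from each cycle vertex to a new leaf. Its inclusion-minimal cuts are single vertices. The definition in [8] therefore adds only unary relations.

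The directed 8-cycle 0 → 1 → ⋯ → 7 → 0 is F-free. By rotation, all its vertices receive the same unary relations. Hence exchanging 0 and 2 is an automorphism of the lift on {0, 2}.

Amalgamate two copies of the lift on {0, 1, 2} along this exchange. Every amalgam contains a closed directed walk of length 4. Since F maps to the directed 4-cycle, no amalgam is F-free.

## References

1. M. Bodirsky, *Complexity of Infinite-Domain Constraint Satisfaction*, Lecture Notes in Logic, Cambridge University Press, 2021.
2. G. Cherlin, S. Shelah and N. Shi, Universal graphs with forbidden subgraphs and algebraic closure, *Adv. Appl. Math.* 22 (1999), 454–491.
3. J. Covington, Homogenizable relational structures, *Illinois J. Math.* 34 (1990), 731–743.
4. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
5. T. Feder and M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, *SIAM J. Comput.* 28 (1998), 57–104.
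6. J. Foniok, On Ramsey properties of classes with forbidden trees, arXiv:1111.0674.
7. W. Hodges, *Model Theory*, Cambridge University Press, 1993.
8. J. Hubička, *Combinatorial Properties of Finite Models*, doctoral thesis, Charles University, 2010; arXiv:1009.0566.
9. J. Hubička and J. Nešetřil, Universal structures with forbidden homomorphisms, in *Logic Without Borders*, De Gruyter, 2015; arXiv:0907.4079.
10. J. Hubička and J. Nešetřil, Homomorphism and embedding universal structures for restricted classes, *J. Mult.-Valued Logic Soft Comput.* 27 (2016); arXiv:0909.4939.
11. J. Hubička and J. Nešetřil, All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms), *Adv. Math.* 356 (2019), 106791.
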